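\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{problem}{Main Problem}
\newcommand{\kk}{\Bbbk}
\newcommand{\CC}{\mathcal C}
\newcommand{\MM}{\mathcal M}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\VV}{\mathcal V}
\newcommand{\OO}{\mathcal O}
\newcommand{\BB}{\mathfrak B}
\newcommand{\cc}{\mathfrak c}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sd}{Sd}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ch}{ch}
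\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\modd}{mod}
\DeclareMathOperator{\Vect}{Vec}
\DeclareMathOperator{\MaxSpec}{MaxSpec}

\begin{document}
\title[Discriminant ideals and Schubert varieties]
{The discriminant ideals of a Cayley--Hamilton Hopf algebra and Schubert varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a Hopf algebra in characteristic zero which is module finite over a central Hopf subalgebra $C$. If the identity fiber $K$ of $H$ is basic, or more generally has the Chevalley property, then the zero set of the lowest discriminant ideal of $H$ is known. The higher ideals have been understood only for particular algebras. In this paper we treat all levels. We attach a finite root system to $K$ and express the dimensions of the irreducible $H$-modules through products over its inversion sets. Under a further condition, satisfied by every basic $K$ with abelian character group, we prove that the zero sets of all discriminant ideals are the preimages of explicit unions of Schubert varieties under a canonical homomorphism from $\MaxSpec C$ to the Brauer--Picard group of $K$. Under the same condition, $H$ has finitely many fiber algebras up to isomorphism, and its discriminant is given by a uniform product of generalized minors. The proofs use neither a presentation of $H$ nor a Poisson structure. We also show that, without the Chevalley property, the identity need not belong to the zero set of the lowest discriminant ideal.
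\end{abstract}
\maketitle

\section{Introduction}
\subsection{Discriminant ideals and the fibers of a Hopf algebra}
Let $\kk$ be an algebraically closed field of characteristic zero. An algebra $A$ which is module finite over a central subalgebra $C$ is a family of finite dimensional algebras. Given a trace $\tr : A \to C$, the degenerations in this family are recorded by the \emph{modified discriminant ideals}
\[
MD_k(A/C,\tr) = \big( \det[\tr(a_i a'_j)]_{i,j=1}^k \mid a_i, a'_j \in A \big) \subseteq C
\]
and by the \emph{discriminant ideals} $D_k(A/C,\tr)$, for which one takes $a'_i = a_i$.

Throughout the paper $(H,C,\tr)$ is a finitely generated Cayley--Hamilton Hopf algebra \cite{DPRR}. Thus $C$ is a central Hopf subalgebra, $H$ is a finite $C$-module, and $G := \MaxSpec C$ is a linear algebraic group. Every finitely generated Hopf algebra which is finite over a central Hopf subalgebra is projective of constant rank $n$ over it, and is Cayley--Hamilton for the regular trace $\tr_{\mathrm{reg}}$, see \cite{HMQW}. Denote by $H_g := H/\mathfrak m_g H$ the fiber at $g \in G$. The \emph{identity fiber} $K := H_1$ is a Hopf algebra of dimension $n$. By a theorem of Brown and Yakimov \cite[Theorem 4.1]{BY}, the ideals $D_k$ and $MD_k$ have the common zero set
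\begin{equation}\label{BY}
\VV_k = \{ g \in G \mid \Sd(g) < k \}, \quad \text{where} \quad \Sd(g) := \sum_{S \in \Irr(H_g)} (\dim S)^2 .
\end{equation}

Mi, Wu and Yakimov \cite{MWY} described the first nonempty set $\VV_k$ when $K$ is basic. Huang, Mi, Qi and Wu \cite{HMQW} extended this to the case when $K$ has the \emph{Chevalley property}, meaning that $\rad K$ is a Hopf ideal. Every basic Hopf algebra has this property. In both papers the lowest level is $\dim K_0 + 1$, where
\[
K_0 := K/\rad K .
\]

Much more is known for quantum Borel subalgebras and quantum function algebras at roots of unity. For them all the sets $\VV_k$ are unions of double Bruhat cells \cite[Section 5]{MWY}. This rests on the detailed representation theory developed in \cite{DP,DL,BG}. Poisson geometry is a main tool there, as it is in the computation of discriminants in \cite{NTY} and in the study of the fibers of large quantum groups in \cite{AAY}. A general Hopf algebra $H$ does not come with a Poisson structure, a Weyl group or a presentation, and this leads to the following question.

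\begin{problem}
Determine the zero sets of all discriminant ideals of $H$, and its discriminant, in terms of the identity fiber.
\end{problem}

We show that the Bruhat picture seen for quantum groups is forced by the identity fiber.

\subsection{Statements of the main results}\label{results}
Assume that $K$ has the Chevalley property. Its associated graded for the radical filtration is a bosonization $\gr K = R \# K_0$, where $R$ is a graded Hopf algebra in the category of Yetter--Drinfeld modules over $K_0$. Starting from $R$, pass alternately to the associated graded for the coradical and radical filtrations. This process stops at a Nichols algebra $\BB(V)$, see Section \ref{proofA}.

Decompose $V = V_1 \oplus \dots \oplus V_\theta$ into simple Yetter--Drinfeld modules. The Nichols algebra has a finite root system $\Phi = \Phi_+ \sqcup -\Phi_+$ in $Q := \mathbb Z^\theta$. Each $\gamma \in \Phi_+$ carries an integer $N_\gamma = N_{-\gamma} > 1$, and $n = \dim K_0 \prod_{\gamma \in \Phi_+} N_\gamma$. The roots cut $\Hom(Q,\mathbb R)$ into chambers. For a chamber $\cc$, let $\Inv(\cc)$ be the set of $\gamma \in \Phi_+$ which are negative on $\cc$.

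\begin{thmA}
Assume that the identity fiber of $(H,C,\tr)$ has the Chevalley property. For every $g \in G$ there is a chamber $\cc$ such that
\begin{equation}\label{formula}
\Sd(g) = \dim K_0 \prod_{\gamma \in \Inv(\cc)} N_\gamma
\quad \text{and} \quad
(\dim S)^2 = \dim \soc(S \otimes S^*) \prod_{\gamma \in \Inv(\cc)} N_\gamma
\end{equation}
for all $S \in \Irr(H_g)$. In particular, $\VV_k = \VV_{k+1}$ unless $k$ is one of the divisors of $n$ given by the first formula.
\end{thmA}

For basic $K$, the number $\dim\soc(S \otimes S^*)$ is the order of the stabilizer of $S$ in the character group of $K$. So the second formula computes the ratio of the two sides of the inequality in \cite[Theorem A(c)]{MWY}. The maximally stable modules of that paper are those with $\Inv(\cc) = \varnothing$.

Our second theorem locates the points at which each value occurs. We say that $K$ is of \emph{Nichols type} if it has the Chevalley property, $\gr K = \BB(V) \# K_0$, and the tensor categories $\modd(K)$ and $\modd(\gr K)$ are equivalent. By a theorem of Angiono and Garc\'ia Iglesias \cite[Theorem 1.1]{AG}, applied to $K^*$, \emph{every basic Hopf algebra with abelian character group is of Nichols type}. This covers all examples in \cite{MWY}.

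Let $\Gamma$ be the Brauer--Picard group of $\modd(K)$, that is, the group of its invertible bimodule categories. It is a linear algebraic group. Let $P \subseteq \Gamma$ be the image of the group of tensor autoequivalences. For $K$ of Nichols type, the $Q$-grading of $\BB(V)$ gives a torus $\ol T \subseteq P$. We check in Section \ref{bruhat} that the identity component $\Gamma^\circ$ is reductive, with maximal torus $\ol T$ and parabolic subgroup $P^\circ$, and that the finite group $W := N_\Gamma(\ol T)/\ol T$ permutes $\Phi$. For $w \in W$ set
\[
\Gamma_w := P^\circ w P^\circ, \qquad \Inv(w) := \Phi_+ \cap w(-\Phi_+), \qquad
\Sd(w) := \dim K_0 \prod_{\gamma \in \Inv(w)} N_\gamma .
\]
The cells $\Gamma_w$ cover $\Gamma$. All these data depend only on $K$.

\begin{thmB}
Assume that the identity fiber of $(H,C,\tr)$ is of Nichols type. Then
\[
\varphi : G \to \Gamma, \qquad \varphi(g) := \modd(H_g),
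\]
is a homomorphism of algebraic groups, and the following hold:
\begin{enumerate}
\item[(a)] If $\varphi(g) \in \Gamma_w$, then \eqref{formula} holds with $\Inv(w)$ in place of $\Inv(\cc)$.
\item[(b)] For every $k \geq 1$, the zero set of $D_k(H/C,\tr)$ and $MD_k(H/C,\tr)$ is
\[
\VV_k = \varphi^{-1} \Big( \bigcup_{w \in W,\ \Sd(w) < k} \ol{\Gamma_w} \Big).
\]
\item[(c)] The algebras $H_g$ with $\varphi(g) \in \Gamma_w$ are isomorphic to each other. In particular, $H$ has at most $|W|$ fiber algebras up to isomorphism.
\end{enumerate}
\end{thmB}

At the top level we determine the ideal itself. Choose a Borel subgroup $B$ with $\ol T \subseteq B \subseteq P^\circ$. Let $w_0$ be the longest element of the Weyl group of $\Gamma^\circ$. Let $\beta_i$, $i \in I$, be the simple roots of $\Gamma^\circ$ which are not roots of the Levi subgroup of $P^\circ$, and let $X_i := \ol{B w_0 s_{\beta_i} B}$ be the corresponding Schubert divisors. They are the zero sets of generalized minors. Denote by $\delta \in Q$ the top degree of $\BB(V)$.

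\begin{thmC}
Assume that the identity fiber is of Nichols type, $G$ is connected, and some fiber of $H$ is semisimple. Then the discriminant $MD_n(H/C,\tr_{\mathrm{reg}})$ is the invertible ideal with divisor
\[
\frac n2 \sum_{i \in I} \langle \delta, \beta_i^\vee \rangle \, \varphi^* X_i .
\]
\end{thmC}

If no fiber is semisimple, then the discriminant is zero. We do not prove Theorems B and C without the assumption of Nichols type, and for $k < n$ our results concern the zero sets and not the ideals themselves.

Sections \ref{disc} and \ref{apps} answer three questions raised by these theorems.
\begin{enumerate}
\item[(Q1)] \emph{Which cells occur?} All cells of $\Gamma^\circ$ do. Every $\BB(V) \# K_0$ is the identity fiber of a Hopf algebra for which $G$ is an open subset of the flag variety $\Gamma^\circ/P^\circ$.
\item[(Q2)] \emph{Can $\Gamma^\circ$ be computed?} For basic $K$ with abelian character group we read off its root system from $\Phi$. It can be larger than $\Phi$: a Hopf algebra of type $A_2$ leads to Schubert varieties of type $G_2$.
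\item[(Q3)] \emph{Is the identity fiber always the most degenerate one?} No. This fails for the quantized enveloping algebra of $\mathfrak{sl}_3$ at a third root of unity.
\end{enumerate}

The fibers of $H$ were studied as module categories in \cite{HMQW}, and we use that they are invertible bimodule categories in the sense of \cite{ENO,DN}. The group $\Gamma$ was computed for exterior algebras in \cite{BN} and, under restrictions on the root of unity, for small quantum groups and their Borel subalgebras in \cite{DEN}. Lentner and Priel \cite{LP} proposed that Brauer--Picard groups should have Bruhat-like decompositions involving reflections of Nichols algebras. The passage from module categories to graded coideal subalgebras appears in \cite{Mo}, and degenerations to Nichols algebras were studied in \cite{Me}.

Section \ref{background} collects background. Theorems A, B and C are proved in Sections \ref{fibers}, \ref{bruhat} and \ref{disc}, and Section \ref{apps} contains applications.

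\medskip
\noindent
\textbf{Notation.} We write $\modd(A)$ for the category of finite dimensional left $A$-modules, and set $\CC := \modd(K)$, $\CC_0 := \modd(K_0)$. For an algebra $A$ in $\CC$, the categories of its right modules and bimodules in $\CC$ are $\CC_A$ and ${}_A\CC_A$. The center $\ZZ(\CC)$ is the category of Yetter--Drinfeld modules over $K$, or of modules over the double $D(K)$. We refer to \cite{EGNO} for tensor categories.

\section{Background}\label{background}
\subsection{Nichols algebras}
Let $K_0$ be a semisimple Hopf algebra. By the Larson--Radford theorems it is cosemisimple and involutory. Let $V = V_1 \oplus \dots \oplus V_\theta$ be a sum of simple objects of $\ZZ(\CC_0)$ with $\dim \BB(V) < \infty$. Give $V_i$ the degree $\alpha_i$, the $i$-th basis vector of $Q$. Set $Q_+ := \sum \mathbb Z_{\geq 0} \alpha_i$, and let $\hgt$ be the linear function with $\hgt(\alpha_i) = 1$. The torus $T := \Hom(Q,\kk^\times)$ acts on $\BB(V) \# K_0$ by Hopf automorphisms. We need the following facts from \cite{AHS,HS1,HS2}, see also \cite[Chapters 12--14]{HS3}. We identify the morphisms of the Weyl groupoid with target $V$ with the chambers, as in \cite{Cu}.

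\begin{enumerate}
\item[(N1)] The positive roots are finitely many primitive vectors in $Q_+$, including the $\alpha_i$. There are simple objects $V_\gamma \in \ZZ(\CC_0)$ of degree $\gamma$ such that $\BB(V) \cong \bigotimes_{\gamma \in \Phi_+} \BB(V_\gamma)$ as graded objects. We set $N_\gamma := \dim \BB(V_\gamma)$ and $V_{-\gamma} := V_\gamma^*$.
\item[(N2)] Every $Q$-graded one-sided coideal subalgebra of $\BB(V)$ in $\ZZ(\CC_0)$ is isomorphic, as a graded object, to $\bigotimes_{\gamma \in \Inv(\cc)} \BB(V_\gamma)$ for some chamber $\cc$.
\item[(N3)] Set $K_i := \BB(V_i) \# K_0$. Then $\BB(V) \# K_0 \cong \BB(V') \# K_i$, compatibly with the projections to $K_i$, for a semisimple Yetter--Drinfeld module $V'$ over $K_i$.
\item[(N4)] The roots which are positive on a chamber $\cc$ and define its walls form a basis of $Q$, the simple roots of $\cc$. Let $V^\cc$ be the sum of the corresponding $V_\gamma$. Then $\BB(V^\cc)$ is finite dimensional, and there is a braided equivalence between the Yetter--Drinfeld categories of $\BB(V) \# K_0$ and $\BB(V^\cc) \# K_0$ which commutes with $T$.
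\end{enumerate}

The equivalence in (N4) is a composition of reflections, see also \cite{BLS}. A reflection commutes with $T$ because it is constructed from the Hopf structure maps, the projection to $K_i$, and the pairing between $\BB(V_i)$ and $\BB(V_i^*)$, all of which are $T$-invariant.

\subsection{Tensor autoequivalences}\label{twists}
Let $A$ be a finite dimensional Hopf algebra. A twist is a unit $J \in A \otimes A$, normalized by the counit, with $(\Delta \otimes \id)(J)(J \otimes 1) = (\id \otimes \Delta)(J)(1 \otimes J)$. The Hopf algebra $A^J$ has the coproduct $J^{-1}\Delta(\cdot)J$. Every tensor equivalence between module categories of finite dimensional Hopf algebras is given by a twist and an isomorphism \cite[Theorem 2.2]{NS}.

The pairs $(\alpha,J)$, where $\alpha : A \to A^J$ is a Hopf isomorphism, form a linear algebraic group $\Tw(A)$ with product $(\alpha\alpha', J(\alpha\otimes\alpha)(J'))$. A pair acts on $\modd(A)$ by pullback along $\alpha^{-1}$, with tensor structure $J^{-1}$. The algebraic group $\Aut^\otimes(\modd(A))$ is the quotient of $\Tw(A)$ by the connected group of \emph{inner pairs} $(\Ad a, \Delta(a)(a \otimes a)^{-1})$, where $a$ is a unit with counit $1$, cf.\ \cite[Section 3]{DEN}.

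The Lie algebra of $\Tw(A)$ consists of the pairs $(\partial,j)$, where $\partial$ is a derivation, $j \in A \otimes A$ is a normalized $2$-cocycle in the cobar complex of $A$, and
\[
(\partial \otimes 1 + 1 \otimes \partial)\Delta(a) - \Delta(\partial a) = [\Delta(a), j], \quad \forall a \in A.
\]
Inner pairs change $j$ by coboundaries. If $A$ has the Chevalley property, we denote by $\Tw_+(A)$ the unipotent group of pairs with $\gr \alpha = \id$ and $J \equiv 1$ modulo the radical.

\subsection{Brauer--Picard groups}\label{BrPic}
Here $K$ is any finite dimensional Hopf algebra. Denote by $\MM_d$ the bimodule category representing $d \in \Gamma$. The functor $Z \mapsto Z \otimes -$ is an equivalence from $\ZZ(\CC)$ to the category of right exact bimodule endofunctors of $\MM_d$. There is a unique braided autoequivalence $d$ of $\ZZ(\CC)$ with an isomorphism of bimodule functors
\begin{equation}\label{ENO}
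d(Z) \otimes - \;\cong\; - \otimes Z
\end{equation}
which is monoidal in $Z$. This identifies $\Gamma$ with the group of braided autoequivalences of $\ZZ(\CC)$, see \cite{ENO}, \cite[Theorem 4.1]{DN} and \cite{SY}. So $\Gamma$ is a closed subgroup of $\Aut^\otimes(\modd(D(K)))$.

Twisting the right action on $\CC$ gives a homomorphism $\iota : \Aut^\otimes(\CC) \to \Gamma$ with image $P$. Its kernel consists of the conjugations by invertible objects, and is finite. We have $\MM_d \simeq \MM_{d'}$ as left module categories if and only if $dP = d'P$. If $\MM_d \simeq \CC_A$, then $\MM_{\iota(\psi)d} \simeq \CC_{\psi(A)}$.

For $\MM = \MM_d$, the dual of $\CC$ with respect to $\CC \oplus \MM$ is a rigid multitensor category \cite[Section 7.12]{EGNO}, the \emph{Morita context}
\[
\begin{pmatrix} \CC & \MM \\ \MM^{\mathrm{op}} & \CC \end{pmatrix}.
\]
We take duals $m^*$, ${}^*m$ and tensor products of objects of $\MM$ in this category. For $m \neq 0$, the algebra $A = m \otimes m^*$ is the internal End of $m$. There are equivalences $- \otimes m^* : \MM \to \CC_A$ and $m \otimes - \otimes m^* : \CC \to {}_A\CC_A$.

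Let $L$ be the algebra $K$ with the adjoint action and the regular coaction. It is a commutative algebra in $\ZZ(\CC)$ without nontrivial ideals in $\ZZ(\CC)$. Composition with the counit gives a bijection $\Hom_{\ZZ(\CC)}(Z,L) \cong \Hom_\CC(Z,\kk)$, which matches algebra maps with algebra maps. The forgetful functor $\ZZ(\CC) \to \CC$ is identified, as a central functor, with the free module functor $\ZZ(\CC) \to \ZZ(\CC)_L$. Therefore an algebra isomorphism $d(L) \cong L$ makes $d$ descend to an autoequivalence of $\CC$, and
\begin{equation}\label{stabL}
P = \{ d \in \Gamma \mid d(L) \cong L \text{ as algebras} \}.
\end{equation}

\section{Fibers as bimodule categories and Theorem A}\label{fibers}
\subsection{The homomorphism $\varphi$}
The adjoint action of $H$ on itself factors through $K$. Together with the coaction $H \to K \otimes H$, it makes each $H_g$ a commutative algebra in $\ZZ(\CC)$. The next proposition needs no assumption on $K$.

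\begin{proposition}\label{phi}
\begin{enumerate}
\item[(a)] The bimodule categories $\modd(H_g)$ are invertible. The maps $\varphi$ and $\iota$ are homomorphisms of algebraic groups.
\item[(b)] $\varphi(g)(L) \cong H_g$ as algebras in $\ZZ(\CC)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Fix $0 \neq m \in \modd(H_g)$. The functor ${}^*m \otimes - : \modd(H_{gg'}) \to \modd(H_{g'})$ is exact, faithful and right adjoint to $m \otimes -$. So it identifies $\modd(H_{gg'})$ with the category of modules over ${}^*m \otimes m$ in $\modd(H_{g'})$. Using this for $g'$ and for $1$, we see that the tensor product induces an equivalence
\[
\modd(H_g) \boxtimes_\CC \modd(H_{g'}) \simeq \modd(H_{gg'}).
\]
Thus $\varphi$ is a well defined group homomorphism.

A pair $(\alpha,J) \in \Tw(D(K))$ represents $\varphi(g)$ if and only if an isomorphism \eqref{ENO} exists. Such an isomorphism is the flip composed with the action of a unit of $D(K) \otimes H_g$. The conditions on this unit are polynomial equations, whose coefficients depend regularly on $(\alpha,J)$ and, locally, on $g$. By Chevalley's theorem the graph of $\varphi$ is constructible. Being a subgroup, it is closed. Its projection to $G$ is a bijective homomorphism, and so an isomorphism since $\operatorname{char}\kk = 0$. The same argument applies to $\iota$.

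(b) For $\MM = \MM_d$, consider the functor which sends $Z \in \ZZ(\CC)$ to the space of morphisms of left module functors $Z \otimes - \to \id_\MM$. By \eqref{ENO}, its value at $d(Z)$ is $\Hom_\CC(Z,\kk)$, so it is represented by $d(L)$. For $\MM = \modd(H_g)$, a natural transformation has the form $z \otimes v \mapsto f(z)v$ for a linear map $f : Z \to H_g$. It is $H_g$-linear if and only if $f$ is $K$-linear, and it respects the left module structures if and only if $f$ is colinear. So the same functor is represented by $H_g$. In both descriptions the product is given by composing transformations.
\end{proof}

\subsection{Semisimple objects}
From now on $K$ has the Chevalley property, so $\CC_0$ is the tensor subcategory of semisimple objects of $\CC$. For an invertible bimodule category $\MM$, let $\MM_0$ be its subcategory of semisimple objects.

\begin{lemma}\label{semisimple}
\begin{enumerate}
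\item[(a)] $\MM_0$ is stable under both actions of $\CC_0$, and these actions commute with taking radicals of objects of $\MM$.
\item[(b)] $\MM_0$ is an invertible $\CC_0$-bimodule category.
\item[(c)] There is a unique additive function $\dim$ on $\MM$, positive on nonzero objects, with $\dim(m \otimes m'^*) = \dim m \dim m'$. Set $\Sd(\MM) := \sum_S (\dim S)^2$, the sum over the simple objects. Then for every simple $S$,
\begin{equation}\label{ratio}
\frac{(\dim S)^2}{\dim \soc(S \otimes S^*)} = \frac{\Sd(\MM)}{\dim K_0}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(a) As a left $\CC_0$-module category, $\MM \simeq (\CC_0)_A$ for a finite dimensional $K_0$-module algebra $A$. Since $K_0$ is involutory, $\rad A$ is $K_0$-stable \cite{Li}. By Maschke's theorem for smash products, an object is semisimple if and only if $\rad A$ annihilates it. This property is preserved by $X \otimes -$ for $X \in \CC_0$. The right action is treated in the same way. An exact functor commutes with radicals if both it and its right adjoint preserve semisimplicity.

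(b) For simple $S$ and $S'$, the object $S' \otimes S^*$ has nonzero socle, so $S'$ occurs in $X \otimes S$ for some $X \in \CC_0$. Hence $\MM_0$ is an indecomposable left module category, and $\Fun_{\CC_0}(\MM_0,\MM_0)$ is a fusion category of Frobenius--Perron dimension $\dim K_0$. We need to show that the functor $Y \mapsto - \otimes Y$ from $\CC_0$ to this category is an equivalence. By \cite[Proposition 6.3.4]{EGNO} it suffices to show that it is surjective.

Set $A := S \otimes S^*$. Then $A_0 := \soc A$ is the internal End of $S$ in $\CC_0$, and our functor sends $Y$ to the $A_0$-bimodule $\soc(S \otimes Y \otimes S^*)$. Let $Y_0$ be a simple $A_0$-bimodule in $\CC_0$. The $A$-bimodule $A \otimes_{A_0} Y_0 \otimes_{A_0} A$ is nonzero, because $A_0$ is separable. So it has a simple quotient, which is of the form $S \otimes Y \otimes S^*$ with $Y$ simple. By adjunction $Y_0$ embeds in this quotient, and therefore in its socle.

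(c) By the Perron--Frobenius theorem, the real additive functions $f$ on $\MM$ satisfying $f(X \otimes m) = \dim X \, f(m)$ for $X \in \CC_0$ form a line. The function $\dim(m \otimes m'^*)$ has this property in each variable, which gives the first claim.

We have $X \otimes K_0 \cong K_0^{\oplus \dim X}$ for $X \in \CC_0$. So $[K_0 \otimes S]$ is a positive common eigenvector of the matrices by which $\CC_0$ acts. By (a) and adjunction, this set of matrices is closed under transposition. Hence $[K_0 \otimes S]$ is proportional to $\sum_{S'} (\dim S')[S']$. Comparing dimensions, the multiplicity of $S$ in it is $\dim K_0 (\dim S)^2/\Sd(\MM)$. This multiplicity also equals $\dim\Hom(K_0, S \otimes S^*) = \dim\soc(S \otimes S^*)$.
\end{proof}

For $\MM = \modd(H_g)$, the function $\dim$ is the usual dimension, and $\Sd(\MM) = \Sd(g)$.

\subsection{Proof of Theorem A}\label{proofA}
Set $A := H_g/\rad H_g$, so that $\MM_0 = \modd(A)$ and $\dim A = \Sd(g)$. By Lemma \ref{semisimple}(a), $A$ is a $K_0$-bicomodule algebra. The $H_g$-module $K \otimes A$ is a projective generator, because $\Hom(K \otimes A, m) = \Hom(K, m \otimes A^*)$. So the coproduct induces an embedding of algebras into the cotensor product,
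\[
H_g \hookrightarrow K \,\square_{K_0} A .
\]
It is left $K$-colinear and right $K_0$-colinear. Filter the target by the powers of $\rad K$, and give $H_g$ the induced filtration. Since $K_0$ is cosemisimple, we obtain
\[
\gr H_g \subseteq (R \# K_0) \,\square_{K_0} A \cong R \otimes A ,
\]
with equality in degree zero. The product and the left $\gr K$-coaction on $R \otimes A$ are
\begin{equation}\label{RA}
\begin{gathered}
(r \otimes a)(r' \otimes a') = r(a_{(-1)} \cdot r') \otimes a_{(0)}a', \\
r \otimes a \mapsto r^{(1)} (r^{(2)})_{(-1)} a_{(-1)} \otimes (r^{(2)})_{(0)} \otimes a_{(0)},
\end{gathered}
\end{equation}
where $r^{(1)} \otimes r^{(2)}$ is the braided coproduct.

As an $A$-bimodule and $K_0$-bicomodule, $R \otimes A$ represents the $\CC_0$-bimodule functor $R \otimes -$ on $\MM_0$. The subspace $\gr H_g$ is stable under all four structures, so it represents a bimodule subfunctor. By Lemma \ref{semisimple}(b), the bimodule endofunctors of $\MM_0$ form the category $\ZZ(\CC_0)$. Hence $\gr H_g = E \otimes A$ for a Yetter--Drinfeld submodule $E \subseteq R$. By \eqref{RA}, $E$ is a left coideal subalgebra, and
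\begin{equation}\label{dimE}
n = \dim E \cdot \Sd(g).
\end{equation}

Now apply the process described in Section \ref{results}. For a graded Hopf algebra generated in degree one, the space of primitive elements contains the degree one part. For a coradically graded one, the space of indecomposables contains the degree one part. In both cases equality holds exactly for Nichols algebras. So the degree one part grows at each step until we reach a Nichols algebra $\BB(V)$.

At each step replace $E$ by its associated graded for the induced filtration. At the end, replace it by its space of leading terms for the lexicographic order on $Q$. The result is a $Q$-graded coideal subalgebra of $\BB(V)$ in $\ZZ(\CC_0)$ of dimension $\dim E$. By (N2), $\dim E = \prod_{\gamma \in \Inv(\cc')} N_\gamma$ for a chamber $\cc'$. The opposite chamber $\cc := -\cc'$ has $\Inv(\cc) = \Phi_+ \setminus \Inv(\cc')$. The theorem follows from \eqref{dimE}, \eqref{ratio} and \eqref{BY}. \qed

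\section{The Bruhat decomposition and Theorem B}\label{bruhat}
The groups $\Gamma$ and $P$ depend only on the tensor category $\CC$. So in this section we take $K = \BB(V) \# K_0$. Let $G_V$ be the automorphism group of $V$ in $\ZZ(\CC_0)$. It is a product of general linear groups with maximal torus $T$, and it acts on $K$. We write $\ol t := \iota(t)$ and $\ol T := \iota(T)$.

\subsection{Characters of equivariant objects}
Let $\Xi := \kk^\times \otimes_{\mathbb Z} \mathbb Q$, written additively. For $t \in T$ and $\mu \in Q$ we regard $\mu(t)$ as an element of $\Xi$. The group algebra $\mathbb R[\Xi]$ is a domain. We denote its involution $e^a \mapsto e^{-a}$ by a bar. Set
\[
h := \sum_\mu \dim \BB(V)_\mu \, e^{-\mu} \in \mathbb R[Q], \qquad
h_t := \sum_\mu \dim \BB(V)_\mu \, e^{-\mu(t)} \in \mathbb R[\Xi].
\]

A \emph{$t$-equivariant} module is a $K$-module $X$ with a linear automorphism $\tau$ such that $\tau(ax) = t(a)\tau(x)$. The \emph{weights} of $X$ are the images in $\Xi$ of the eigenvalues of $\tau$. Its character $\ch X \in \mathbb R[\Xi]$ records them with multiplicities. The ideal $\rad K$ is generated by $V$, and projective modules are free over the local algebra $\BB(V)$. This gives the following.
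\begin{enumerate}
\item[(E1)] If the top of $X$ has only the weight $0$, then the weights of $X$ lie in $Q_+(t)$.
\item[(E2)] If $\soc X$ has only the weight $0$, then the weights of $X$ lie in $-Q_+(t)$. If in addition $X$ is injective, then $\ch X = (\dim \soc X) \, h_t$.
\end{enumerate}

\begin{lemma}\label{char}
Let $d \in \Gamma$ and $t,t' \in T$ satisfy $\ol t d = d\, \ol{t'}$. Let $S$ be a simple object of $\MM_d$ and $s := \dim\soc(S \otimes S^*)$. After replacing $(t,t')$ by a positive power, $S \otimes S^*$ has a $t$-equivariant structure for which its socle has only the weight $0$, and its character $b$ has the following properties:
\begin{enumerate}
\item[(a)] The support of $b$ lies in $-Q_+(t) \cap Q_+(t')$.
\item[(b)] There are $c \in \mathbb R[\Xi]$ and $s' > 0$ such that $bc = s h_t$ and $\ol b c = s' h_{t'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By assumption, $\MM = \MM_d$ has an autoequivalence which is $t$-semilinear for the left action and $t'$-semilinear for the right action. It induces a monoidal autoequivalence of the Morita context, equal to $t$ and $t'$ on the two diagonal entries. Passing to a power, we may assume that it fixes the simple objects up to isomorphism.

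We work in the rigid monoidal category of equivariant objects. For $z \in \kk^\times$, let $m(z)$ be the object $m$ with its equivariant structure multiplied by $z$. The simple equivariant objects are the simple objects with an equivariant structure, which is unique up to this operation. Objects of $\CC_0$ carry the structure $\tau = \id$.

Fix an equivariant structure on $S$. Let $\Sigma$ be the finite set of equivariant composition factors of the objects $X \otimes S$, $X \in \CC_0$. Every simple object of $\MM$ underlies a member of $\Sigma$. The set of $y$ with $S(y) \in \Sigma$ is finite and closed under multiplication, so it consists of roots of unity. Suppose that $S'$ and $S'(z)$ both lie in $\Sigma$. Some $S(y)$ is a factor of some $X \otimes S'$, and then $S(y), S(yz) \in \Sigma$. So $z$ is a root of unity. We can therefore define an additive function on equivariant objects of $\MM$ by
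\[
\ch S'(z) := (\dim S') \, e^{z}, \qquad S' \in \Sigma ,
\]
where $z$ is read in $\Xi$. It satisfies $\ch(X \otimes m) = \ch X \ch m$.

For $Y \in \CC_0$, the function $m \mapsto \ch(m \otimes Y)$ has the same property. Apply the uniqueness in the proof of Lemma \ref{semisimple}(c) to each of its coefficients. This gives $\ch(m \otimes Y) = f(Y) \ch m$ for some $f(Y) \in \mathbb R[\Xi]$ with nonnegative coefficients. The map $f$ is a homomorphism from a ring of finite rank, so its values are algebraic over $\mathbb R$, hence constant. By positivity, $f(Y) = \dim Y$. So $\ch$ is multiplicative for the right action as well. Computing $\ch(S \otimes S^* \otimes S)$ in two ways, we get
\[
b := \ch(S \otimes S^*) = \ch(S^* \otimes S).
\]

A nonzero map $X(z) \to S \otimes S^*$ with $X \in \CC_0$ gives a nonzero map $X(z) \otimes S \to S$, so $z = 0$ in $\Xi$. Thus the socle of $S \otimes S^*$ has only the weight $0$. By the analogous adjunctions, the same holds for the top of $S^* \otimes S$ and the socle of ${}^*S \otimes S$. Now (a) follows from (E1) and (E2).

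Let $\hat S$ be the injective hull of $S$, and extend the equivariant structure to it. The module $\hat S \otimes S^*$ is injective. It has the same socle as $S \otimes S^*$, because $X \otimes S$ is semisimple for $X \in \CC_0$. So its character is $s h_t$. Likewise $\ch({}^*S \otimes \hat S) = s' h_{t'}$ with $s' > 0$. Since $(S \otimes {}^*S)^* = S \otimes S^*$, we have $\ch(S \otimes {}^*S) = \ol b$. Set $c := \ch \hat S/\dim S$. Computing the characters of $\hat S \otimes S^* \otimes S$ and $S \otimes {}^*S \otimes \hat S$ in two ways gives (b).
\end{proof}

\begin{corollary}\label{central}
Let $\nu$ be a cocharacter of $T$ with $\nu(\alpha_j) \geq 0$ for all $j$, and let $\Gamma^\nu$ be the centralizer of its image in $\Gamma$.
\begin{enumerate}
\item[(a)] If $d \in \Gamma^\nu$, $S \in \MM_d$ is simple and $\nu(\alpha_j) > 0$, then $V_j$ annihilates $S \otimes S^*$.
\item[(b)] If $\nu(\alpha_j) > 0$ for all $j$, then $(\Gamma^\nu)^\circ \subseteq P$.
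\end{enumerate}
\end{corollary}

\begin{proof}
Apply Lemma \ref{char}(a) with $t = t' = \nu(2)$. It shows that $S \otimes S^*$ has only the weight $0$, which gives (a). In case (b), the algebra $A = S \otimes S^*$ lies in $\CC_0$. So the left module category $\MM_d \simeq \CC_A$ is determined by the $\CC_0$-module category $(\MM_d)_0 \simeq (\CC_0)_A$. By Ocneanu rigidity, $\CC_0$ has finitely many indecomposable semisimple module categories \cite[Section 9.1]{EGNO}. Hence $\Gamma^\nu$ meets only finitely many cosets of the closed subgroup $P$.
\end{proof}

\subsection{The weights of $P$}
The torus $T$ acts on $\Lie\Gamma$ by conjugation.

\begin{lemma}\label{weights}
\begin{enumerate}
\item[(a)] The map $G_V \to \Gamma$ has finite kernel.
\item[(b)] If $\beta \notin Q_+ \setminus \{0\}$, then $(\Lie P)_\beta = (\Lie G_V)_\beta$.
\item[(c)] If $\beta \in Q_+ \setminus \{0\}$, then $(\Lie P)_\beta = (\Lie \Gamma)_\beta$.
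\end{enumerate}
\end{lemma}

\begin{proof}
A Hopf automorphism of $K$ preserves the radical and coradical filtrations, and hence the grading by height. The group of Hopf automorphisms of $K_0$ is finite \cite{Ra}. It follows that
\begin{equation}\label{hopfaut}
\Aut_{\mathrm{Hopf}}(K)^\circ = G_V .
\end{equation}

(a) A pair $(\alpha,1)$ is inner only if $\alpha$ is conjugation by a group-like element. There are finitely many of those, and $\iota$ has finite kernel.

(b) A vector in $(\Lie P)_\beta$ is represented by a pair $(\partial,j)$ of degree $\beta$. If $\beta \notin Q_+$, then $j = 0$. If $\beta = 0$, then $j$ is a cocycle of the cosemisimple coalgebra $K_0$, so we can make it zero by subtracting an inner pair. Now apply \eqref{hopfaut}.

(c) Lift a vector in $(\Lie\Gamma)_\beta$ to a vector of weight $\beta$ in $\Lie\Tw(D(K))$. Let $d = (\alpha,J)$ be its exponential. Then $\alpha - \id$ raises the height, and $J - 1$ has components of positive height only. The algebra $d(L)$ has the underlying space $K$. Its $K$-action and product agree with those of $L$ modulo elements of positive height. So the counit is still an algebra map $d(L) \to \kk$ in $\CC$. It corresponds to an algebra map $d(L) \to L$ in $\ZZ(\CC)$. This map is injective because $d(L)$ is simple, and so it is bijective. By \eqref{stabL}, $d \in P$.
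\end{proof}

\subsection{Rank one}
The projection $K \to K_i$ makes $\CC_i := \modd(K_i)$ a tensor subcategory of $\CC$, closed under subquotients.

\begin{lemma}\label{extend}
Every autoequivalence $\psi$ of $\CC_i$ given by an element of $\Tw_+(K_i)$ extends to a tensor autoequivalence of $\CC$.
\end{lemma}

\begin{proof}
By (N3), $\CC$ is the category of modules in $\CC_i$ over the Hopf algebra $\BB(V')$ in $\ZZ(\CC_i)$, and $V'$ is semisimple. The group $\Tw_+(K_i)$ is divisible, so it acts trivially on the finite set of simple objects of $\ZZ(\CC_i)$. Hence $\psi(V') \cong V'$. It follows that $\psi(\BB(V')) \cong \BB(V')$ as Hopf algebras, and this isomorphism defines the extension.
\end{proof}

\begin{proposition}\label{rankone}
If $d \in \Gamma$ commutes with the image of $\ker\alpha_i \subseteq T$, then $PdP/P$ contains a $T$-fixed point of $\Gamma/P$.
\end{proposition}

\begin{proof}
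Let $\MM := \MM_d$, choose a simple object $S$, and set $A := S \otimes S^*$. By Corollary \ref{central}(a), $A \in \CC_i$. By Lemma \ref{extend} it suffices to find $\psi$ coming from $\Tw_+(K_i)$ such that $T$ fixes the isomorphism class of the algebra $\psi(A)$.

\emph{Step 1: either $A \in \CC_0$, or $\CC_i \otimes \MM_0 \subseteq \MM_0$.}
Let $\Omega = \kk \oplus V_i$ be the quotient of the $K_i$-module $K_i \otimes_{K_0} \kk = \BB(V_i)$ by its components of degree at least two. For $X \in \CC_0$, the Yetter--Drinfeld braiding $\Omega \otimes X \to X \otimes \Omega$ is $K_i$-linear. So by Lemma \ref{semisimple}(a),
\[
m \mapsto \rad(\Omega \otimes m) \subseteq V_i \otimes m
\]
is a $\CC_0$-bimodule subfunctor of $V_i \otimes -$ on $\MM_0$. Since $\MM_0$ is invertible and $V_i$ is simple in $\ZZ(\CC_0)$, this subfunctor is everything or zero.

In the first case every map $\Omega \otimes K_0 \otimes S \to S$ factors through $K_0 \otimes S$. So every map from $\Omega \otimes K_0 \cong K_i/\rad^2 K_i$ to $A$ factors through $K_0$. This means that the second term of the socle series of $A$ equals the first, and $A \in \CC_0$. We can then take $\psi = \id$.

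In the second case $\Omega \otimes K_0$ preserves $\MM_0$. The common annihilator of its tensor powers is a bi-ideal contained in $\rad^2 K_i$. It meets the first term $K_0 + V_iK_0$ of the coradical filtration trivially, and therefore is zero. So every object of $\CC_i$ is a subquotient of a sum of these powers, and preserves $\MM_0$. We assume from now on that we are in this case.

\emph{Step 2: a twist of $K_i$.}
The category $\CC_i$ acts on $\MM_0$ by right $\CC_0$-module functors. Since $\MM_0$ is invertible, it acts through a tensor functor $\pi : \CC_i \to \CC_0$ which is the identity on $\CC_0$. Composing $\pi$ with the forgetful functor gives a fiber functor on $\CC_i$. Its Hopf algebra is $K' = K_i^J$, where we can take $J \equiv 1$ modulo the radical. Thus $\gr K' = K_i$. The functor $\pi$ is the restriction along a Hopf section $K_0 \to K'$ of the projection $K' \to K_0$. So $K' = R' \# K_0$ with $\gr R' = \BB(V_i)$.

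\emph{Step 3: the coradical of $K'$ is $K_0$.}
The equivalence $\MM \simeq \CC_A$ restricts to $\MM_0 \simeq (\CC_i)_A$. Therefore
\[
\Fun_{\CC_i}(\MM_0,\MM_0) \simeq {}_A(\CC_i)_A \subseteq {}_A\CC_A \simeq \CC ,
\]
and this subcategory is closed under subquotients. So every simple $\CC_i$-module endofunctor of $\MM_0$ has the form $- \otimes Y$ with $Y \in \CC_0$. By the definition of $\pi$, it is the pullback along $\pi$ of a $\CC_0$-module functor.

View $\Vect$ as a module category over $\CC_0$, and over $\CC_i$ through $\pi$. Its $\CC_i$-module endofunctors are the $K'$-comodules, and those which are pullbacks are the $K_0$-comodules. Choose a nonzero $\CC_0$-module functor $U : \Vect \to \MM_0$ with adjoint $U'$. The identity functor is a direct summand of $U'U$. Let $F$ be a simple $K'$-comodule. The composition factors of $UFU'$ are pullbacks, so $U'UFU'U$ has a filtration whose factors are $K_0$-comodules. Since $F$ is a direct summand of it, $F$ is a $K_0$-comodule.

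\emph{Step 4: conclusion.}
By Step 3, $R'$ is a connected coalgebra, so it has nonzero primitive elements. The leading term of such an element is primitive in $\gr R' = \BB(V_i)$, and so has degree one. As $V_i$ is simple, the primitive elements map isomorphically onto $V_i$, and therefore generate $R'$. Hence $R'$ is the quotient of the tensor algebra of $V_i$ by a Hopf ideal contained in degrees at least two. So $R'$ surjects onto $\BB(V_i)$, and the two have the same dimension.

We obtain a Hopf isomorphism $\alpha : K_i \to K_i^J$ which extends the section and has $\gr\alpha = \id$. Let $\psi$ be given by $(\alpha,J)^{-1} \in \Tw_+(K_i)$. Then $\pi \cong \pi_0\psi$, where $\pi_0$ is the restriction to $K_0 \subseteq K_i$. So $\psi(A)$ is the internal End of $S$ for the action of $\CC_i$ on $\MM_0$ through $\pi_0$. Since $\pi_0 t = \pi_0$, we get $t(\psi(A)) \cong \psi(A)$ for all $t \in T$.
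\end{proof}

\subsection{The cells of $\Gamma$}

\begin{proposition}\label{structure}
The group $\Gamma^\circ$ is reductive with maximal torus $\ol T$. The group $P^\circ$ is the parabolic subgroup whose roots are those of nonnegative height, and $\iota(G_V)$ is its Levi subgroup. Consequently, $W$ is finite and $\Gamma = \bigcup_{w \in W} \Gamma_w$.
\end{proposition}

\begin{proof}
Call $\beta \in Q$ \emph{mixed} if it is zero or lies in neither $Q_+$ nor $-Q_+$. Then $\nu(\beta) = 0$ for a cocharacter $\nu$ which is positive on all $\alpha_j$. By Corollary \ref{central}(b) and Lemma \ref{weights}(b),
\begin{equation}\label{mixed}
(\Lie\Gamma)_\beta = (\Lie G_V)_\beta \quad \text{for mixed } \beta .
\end{equation}
In particular, $\ol T$ is the identity component of its centralizer.

Suppose that the unipotent radical $U$ of $\Gamma$ is nontrivial. Choose a weight vector $0 \neq x \in \Lie U$. Its weight $\beta$ is nonzero. By (N4) we may replace $V$ by any $V^\cc$. This changes $P$, but not $\Gamma$ and $\ol T$.

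If $\beta$ is not proportional to an element of $\Phi$, then its kernel meets a chamber, so we may assume that $\beta$ is mixed. By \eqref{mixed}, $U \cap \iota(G_V)$ is a nontrivial normal unipotent subgroup of a reductive group, which is impossible.

Otherwise we may assume that $\beta$ is a negative multiple of some $\alpha_i$. The weights of $\Lie G_V$ have height zero, so $u := \exp x \notin P$ by Lemma \ref{weights}(b). By Proposition \ref{rankone} there is $p \in P$ such that $T$ fixes $puP$. Set $u' := pup^{-1} \in U$. Then
\[
u'^{-1}\ol T u' \subseteq P \cap \ol T U = \ol T (U \cap P).
\]
By the conjugacy of maximal tori, $u'v$ normalizes $\ol T$ for some $v \in U \cap P$. An element of $U$ which normalizes $\ol T$ centralizes it, and so is trivial. Thus $u' \in P$ and $u \in P$, a contradiction.

So $\Gamma^\circ$ is reductive. The description of $P^\circ$ follows from \eqref{mixed} and Lemma \ref{weights}. The last statement follows from the Bruhat decomposition of $\Gamma^\circ$ and the equality $\Gamma = \Gamma^\circ N_\Gamma(\ol T)$.
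\end{proof}

The group $W$ acts on $Q \otimes \mathbb Q$, the space of rational characters of $\ol T$.

\begin{proposition}\label{Sdw}
Every $w \in N_\Gamma(\ol T)$ permutes $\Phi$ and preserves the numbers $N_\gamma$. Moreover, $\Sd(\MM_w) = \Sd(w)$.
\end{proposition}

\begin{proof}
Choose $t \in T$ with multiplicatively independent coordinates and $t' \in T$ with $\ol t w = w\, \ol{t'}$, and apply Lemma \ref{char}. Embed $Q \otimes \mathbb Q$ in $\Xi$ by $\mu \mapsto \mu(t)$. Then $\mu(t')$ corresponds to $w\mu$. The character $b$ is supported in $-Q_+ \cap wQ_+$. Its constant term is $s$, because $V$ annihilates the vectors of weight $0$. After rescaling $b$ we have
\[
b(1) = (\dim S)^2/s, \qquad bc = h, \qquad \ol b c = (s'/s) \, w(h),
\]
where $b(1)$ is the sum of the coefficients, and $b$ has constant term $1$. Since $\mathbb R[\Xi]$ is a domain graded by $\Xi/Q$, we have $c \in \mathbb R[Q]$.

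Let $h_\gamma(z)$ be the Hilbert series of $\BB(V_\gamma)$. By (N1), $h = \prod_{\gamma \in \Phi_+} h_\gamma(e^{-\gamma})$. In the factorial ring $\mathbb C[Q]$ this is a product of irreducible factors $1 - \zeta e^{-\gamma}$. So, up to units, $b$ and $c$ are products of complementary sets of these factors. Comparing the terms of maximal height shows that both units are $1$. The Newton polytope of such a product is the sum of the segments $[0,-\gamma]$. Hence it contains $-\gamma$ for every $\gamma$ that occurs.

Set $\lambda := \hgt \circ\, w^{-1}$. If $\gamma$ occurs in $b$, then $-\gamma$ lies in the cone spanned by $wQ_+$, so $\lambda(\gamma) < 0$. For both $\ol b$ and $w(h)$, the constant term is the only term at which $\lambda$ is maximal. The same then holds for $c$. So if $\gamma$ occurs in $c$, then $\lambda(\gamma) > 0$. Therefore $s' = s$ and
\[
b = \prod_{\lambda(\gamma) < 0} h_\gamma(e^{-\gamma}), \qquad
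\prod_{\gamma} h_\gamma(e^{-w\gamma}) = \prod_{\lambda(\gamma) < 0} h_\gamma(e^{\gamma}) \prod_{\lambda(\gamma) > 0} h_\gamma(e^{-\gamma}),
\]
where $\gamma$ runs over $\Phi_+$. Group the irreducible factors in the second identity by their directions. Each $h_\gamma$ has a nonzero linear term, so $w\gamma = \pm\gamma'$ with $\gamma' \in \Phi_+$ and $h_{\gamma'} = h_\gamma$. This proves the first claim. The second follows from the formula for $b$ and \eqref{ratio}.
\end{proof}

\subsection{Proof of Theorem B}
The map $\varphi$ is a homomorphism of algebraic groups by Proposition \ref{phi}. Multiplying $d \in \Gamma$ on either side by an element of $P$ twists an action on $\MM_d$ by an autoequivalence. This changes neither the abelian category nor the function $\dim$. So part (a) follows from Proposition \ref{Sdw} and \eqref{ratio}. Part (c) follows as well, since a Morita equivalence which preserves the dimensions of the simple modules takes the regular module to the regular module.

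For part (b), by \eqref{BY} it remains to show that the union of the cells with $\Sd(w) < k$ is closed. Equivalently, $\Sd$ must be monotone for the Bruhat order. For $\nu,\nu' \in \Hom(Q,\mathbb R)$ set
\[
\varrho(\nu,\nu') := \tfrac12 \sum_{\gamma \in \Phi_+} \big|\operatorname{sgn}\nu(\gamma) - \operatorname{sgn}\nu'(\gamma)\big| \log N_\gamma .
\]
This is a pseudometric which is additive along line segments. It is $W$-invariant by Proposition \ref{Sdw}, and $\varrho(\hgt, w\hgt) = \log(\Sd(w)/\dim K_0)$.

The Bruhat order is generated by the relations $s_\beta w < w$, where $\beta$ is a positive root of $\Gamma^\circ$ and $w^{-1}\beta$ is negative. In this situation $\hgt(\beta) \geq 0 \geq (w\hgt)(\beta)$. So the segment from $\hgt$ to $w\hgt$ contains a point $\nu$ fixed by $s_\beta$, and
\[
\varrho(\hgt, s_\beta w\hgt) \leq \varrho(\hgt,\nu) + \varrho(\nu, s_\beta w\hgt) = \varrho(\hgt,\nu) + \varrho(\nu, w\hgt) = \varrho(\hgt, w\hgt).
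\]
This completes the proof. \qed

\section{The discriminant and Theorem C}\label{disc}
We first construct a Hopf algebra which meets all cells of $\Gamma^\circ$. It is then used to fix the exponents in Theorem C.

\subsection{A Hopf algebra over an open part of the flag variety}

\begin{theorem}\label{universal}
Let $K = \BB(V) \# K_0$ be finite dimensional with $K_0$ semisimple. There is a Cayley--Hamilton Hopf algebra $H^u$ with identity fiber $K$ and unipotent group $G^u$, such that $g \mapsto \varphi(g)P^\circ$ is an open embedding $G^u \to \Gamma^\circ/P^\circ$. Its image meets every Schubert cell.
\end{theorem}

\begin{proof}
The dual $K^*$ is the bosonization of $\BB(V^*)$ by $K_0^*$. Set $\wt U := \Tw_+(K^*)$. The group $N := 1 + \rad K^*$ embeds in $\wt U$ as a normal subgroup of inner pairs, since a unipotent group-like element is trivial. Set $G^u := \wt U/N$.

Let $A$ be the quotient of $K^* \rtimes \kk\wt U$ in which every $a \in N$ is identified with its inner pair. Then $A = \bigoplus_{g \in G^u} K^*u_g$ for any representatives $u_g$. It is a Hopf algebra containing $K^*$. An element $u = (\alpha,J)$ has coproduct $J(u \otimes u)$ and antipode $u^{-1}(\sum \mathsf S(J_1)J_2)^{-1}$, where $\mathsf S$ is the antipode of $K^*$ and $J = \sum J_1 \otimes J_2$.

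Let $H^u$ be the space of $f \in A^*$ such that $(a,u) \mapsto f(au)$ is a regular function on $K^* \times \wt U$. The structure maps of $A$ are regular in these variables, so $H^u$ is a Hopf subalgebra of the finite dual of $A$. It contains $\OO(G^u)$ as a central Hopf subalgebra. Since $N$ is unipotent, $u_g$ can be chosen to depend regularly on $g$. So $H^u$ is free over $\OO(G^u)$ with fibers $(K^*u_g)^*$, and its identity fiber is $K$.

Suppose that $\varphi(g) \in P$. Then the fiber at $g$ has a one-dimensional module, so $K^*u_g$ contains a group-like element $au_g$. The image $\ol a \in K_0^*$ of $a$ is group-like, and $\ol a^{-1}a \in N$. Hence $g$ has a representative of the form $(\alpha,1)$. The Hopf automorphism $\alpha$ preserves the grading and $\gr\alpha = \id$, so $g = 1$. Thus the orbit map $G^u \to \Gamma^\circ/P^\circ$ is injective.

The Lie algebra of $G^u$ is the part of positive height of $\Lie\Aut^\otimes(\modd(K^*))$. The centers of $\modd(K)$ and $\modd(K^*)$ are equivalent up to reversing the braiding, so their Brauer--Picard groups are isomorphic. Also $G_{V^*} \cong G_V$. Proposition \ref{structure}, applied to $K^*$ and to $K$, gives
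\[
\dim G^u = \tfrac12(\dim\Gamma - \dim G_V) = \dim \Gamma^\circ/P^\circ .
\]
So the orbit is open. It contains the base point, which lies in the closure of every cell.
\end{proof}

\subsection{Proof of Theorem C}
Let $H_g$ be semisimple. Since $G$ is connected, $\varphi(g) \in \Gamma_w$ for some $w$ in the Weyl group of $\Gamma^\circ$, and $\Inv(w) = \Phi_+$ by Theorem B(a). Then $w$ maps $\{\alpha_j\}$ to $\{-\alpha_j\}$, so it conjugates $P^\circ$ to the opposite parabolic subgroup. Hence $\Gamma_w = Bw_0P^\circ$, and its complement in $\Gamma^\circ$ is $\bigcup_{i \in I} X_i$. Moreover, $-w_0$ induces an involution $i \mapsto i^*$ of $I$, and $X_i^{-1} = X_{i^*}$.

\emph{Step 1: a divisor on $\Gamma^\circ$.}
For the adjoint action, the map $a \# x \mapsto ax_{(1)} \otimes x_{(2)}$ is an isomorphism $H \# H \to H \otimes H$. Dividing by the augmentation ideal of $1 \# C$ and applying the antipode to the second factor gives an isomorphism of $C$-algebras
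\begin{equation}\label{smash}
H \# K \cong H \otimes_C H^{\mathrm{op}} .
\end{equation}
Smash products are unchanged when the Hopf algebra and the module algebra are twisted simultaneously. So we may regard $H$ as a family of commutative algebras in $\ZZ(\CC)$ and compute with $K = \BB(V) \# K_0$.

Let $\wt\Gamma$ be the preimage of $\Gamma^\circ$ in $\Tw(D(K))$. For $d \in \wt\Gamma$, the algebra $d(L) \# K$ has the underlying space $K \otimes K$, and its product depends regularly on $d$. Let $F(d)$ be the discriminant of its regular trace in a fixed basis. Then $F(d) \neq 0$ if and only if the category of $d(L)$-modules in $\CC$ is semisimple. By \eqref{stabL} this condition depends only on the double coset $PdP$. It holds on $\Gamma_w$ by Proposition \ref{phi}(b) and \eqref{smash}. As $\wt\Gamma \to \Gamma^\circ$ has connected kernel, the divisor of $F$ is the pullback of $\sum_{i \in I} m_iX_i$ for some integers $m_i$.

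\emph{Step 2: comparison with $H$.}
Let $\mathfrak d$ be the divisor of the discriminant of $H$. We claim that
\begin{equation}\label{compare}
2n\,\mathfrak d = \sum_{i \in I} m_i \, \varphi^*X_i .
\end{equation}
The left and right regular traces of $H$ agree, because its general fiber is semisimple. So by \eqref{smash} the left hand side is the divisor of the discriminant of $H \# K$.

It suffices to compare the two sides after pulling back to the local ring $\OO$ of a point on a smooth curve mapping to $G$. After passing to a finite cover of the curve, $\varphi$ lifts to a point $d \in \wt\Gamma(\OO)$. Consider the two families $\Lambda_1 := H \otimes_C \OO$ and $\Lambda_2 := d(L \otimes \OO)$ of commutative algebras in $\ZZ(\CC)$. By Proposition \ref{phi}(b) they are isomorphic at all nearby closed points of the curve. So after a further finite cover they are isomorphic over the fraction field, and we view them as $D(K)$-stable orders in one algebra.

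By commutativity, $\Lambda := \Lambda_1\Lambda_2$ is again such an order. The map from the special fiber of $\Lambda_j$ to that of $\Lambda$ is a homomorphism from a simple algebra in $\ZZ(\CC)$. So it is injective, hence bijective. Therefore $\Lambda_1 = \Lambda = \Lambda_2$, which proves \eqref{compare}.

\emph{Step 3: the exponents.}
Apply \eqref{compare} to $H^u$, which has a semisimple fiber by Theorem \ref{universal}. For this Hopf algebra the divisors $\varphi^*X_i$ are distinct, irreducible and reduced. The antipode shows that $\mathfrak d$ is invariant under inversion on $G^u$. Hence $m_i = m_{i^*}$.

We have $\dim\BB(V)_\mu = \dim\BB(V)_{\delta-\mu}$, so the weights of $K$ add up to $n\delta/2$ and those of $K \otimes K$ add up to $n^2\delta$. For $t \in T$, the map $t \otimes t$ is an isomorphism $d(L) \# K \to (tdt^{-1})(L) \# K$. Thus
\[
F(tdt^{-1}) = \delta(t)^{-2n^2} F(d).
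\]
Restrict $F$ to the unipotent subgroup of $\wt\Gamma$ whose Lie algebra is the sum of the weight spaces of negative height. This subgroup maps onto the unipotent radical $U^-$ of the parabolic subgroup opposite to $P^\circ$. Let $\omega_i$ be the fundamental weights. The divisor $X_i \cap U^-$ is defined by the generalized minor $f_i$, the coefficient of the lowest weight vector in $u v_{\omega_i}$. It satisfies $f_i(tut^{-1}) = (w_0\omega_i - \omega_i)(t) f_i(u)$. The restriction of $F$ is a nonzero constant times $\prod f_i^{m_i}$, so
\[
\sum_{i \in I} m_i(\omega_i - w_0\omega_i) = 2n^2\delta .
\]
Pairing with $\beta_i^\vee$ gives $m_i + m_{i^*} = 2n^2\langle\delta,\beta_i^\vee\rangle$. So $m_i = n^2\langle\delta,\beta_i^\vee\rangle$, and the theorem follows from \eqref{compare}. \qed

\section{Applications}\label{apps}
\subsection{Basic identity fibers with abelian character group}
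In this case $K_0 = \kk\Lambda$ for a finite abelian group $\Lambda$, and all $V_\gamma$ are one-dimensional.

\begin{theorem}\label{roots}
Let $K$ be basic with abelian character group. The roots of $\Gamma^\circ$ are
\begin{enumerate}
\item[(i)] the vectors $N_\gamma\gamma$, where $\gamma \in \Phi$ and $V_\gamma^{\otimes N_\gamma}$ is the trivial Yetter--Drinfeld module;
\item[(ii)] the vectors $\gamma - \gamma'$, where $\gamma \neq \gamma'$ are simple roots of one chamber and $V_\gamma \cong V_{\gamma'}$.
\end{enumerate}
\end{theorem}

\begin{proof}
We may take $K = \BB(V) \# \kk\Lambda$. The vectors (ii) are the roots of the groups $G_{V^\cc}$. By (N4) and \eqref{mixed}, they are precisely the roots of $\Gamma^\circ$ which are not proportional to an element of $\Phi$. It remains to decide when $m\alpha_i$ with $m > 0$ is a root. Let $V_i = \kk x$ have degree $a \in \Lambda$ and character $\chi$, and set $N := N_{\alpha_i}$.

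By Lemma \ref{weights}(c), a root vector is represented by a pair $(\partial,j)$ of degree $m\alpha_i$. Conjugation by $\Lambda$ is inner and acts on this pair by $\chi^m$, so $\chi^m = 1$. By \eqref{hopfaut}, $j \in K_i \otimes K_i$ is not a coboundary. The second cohomology of the cobar complex of $K_i$ is
\[
\operatorname{Ext}^2_{K_i^*}(\kk,\kk) = \operatorname{Ext}^2_{\kk[y]/(y^N)}(\kk,\kk)^{\widehat\Lambda}.
\]
It is one-dimensional of degree $N$ if $a^N = 1$, and zero otherwise. So $m = N$ and $V_i^{\otimes N}$ is trivial.

Conversely, let $a^N = 1$ and $\chi^N = 1$. The divided power $x^{(N)}$ is central in the bosonized quantum shuffle algebra of $V_i$. Hence
\[
j := \Delta(x^{(N)}) - x^{(N)} \otimes 1 - 1 \otimes x^{(N)} \in K_i \otimes K_i
\]
is a nonzero cocycle commuting with $\Delta(K_i)$. It is not a coboundary, since $K_i$ vanishes in degree $N$. So $(0,j)$ generates a nontrivial one-parameter subgroup of $\Aut^\otimes(\CC_i)$ of weight $N\alpha_i$. By Lemma \ref{extend} it lies in the image of the stabilizer of $\CC_i$ in $\Aut^\otimes(\CC)$. Therefore $N\alpha_i$ is a weight of $\Lie P$.
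\end{proof}

Consider the small quantum Borel subalgebra of a simple Lie algebra of rank $r$ at a root of unity of odd order $\ell$, coprime to $3$ in type $G_2$. Here $\Phi$ is the usual root system, $N_\gamma = \ell$, and $\Gamma^\circ$ has the root system $\ell\Phi$. Theorem B gives $\Sd(w) = \ell^{r+l(w)}$ for $w$ in the Weyl group. These are the values found for the big quantum Borel subalgebra in \cite{BG,MWY}, and they now apply to every Hopf algebra with this identity fiber. Since $\delta = 2(\ell-1)\rho$, all exponents in Theorem C equal $n(\ell-1)/\ell$, as in the formula of \cite{NTY} for quantum Schubert cell algebras.

\subsection{Schubert varieties of type $G_2$}
Let $\Lambda = \langle a \rangle$ have order $3$ and let $\chi$ be a nontrivial character. Take $V = V_1 \oplus V_2$, where both summands have degree $a$ and character $\chi$. Then $\Phi$ is of type $A_2$, all $N_\gamma$ equal $3$, and $n = 81$. In every chamber the two simple roots carry isomorphic modules. By Theorem \ref{roots}, the roots of $\Gamma^\circ$ are
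\[
\pm 3\alpha_1, \quad \pm 3\alpha_2, \quad \pm 3(\alpha_1+\alpha_2), \quad \pm(\alpha_1-\alpha_2), \quad \pm(2\alpha_1+\alpha_2), \quad \pm(\alpha_1+2\alpha_2).
\]
So $\Gamma^\circ$ is of type $G_2$, and $\Gamma^\circ/P^\circ$ has dimension $5$. The function $\Sd$ of $H^u$ takes the four values $3$, $9$, $27$ and $81$. We have $\delta = 4(\alpha_1+\alpha_2)$, and the only $\beta_i$ can be taken to be $3\alpha_2$. Hence the discriminant of $H^u$ is the $54$-th power of the equation of the Schubert divisor.

\subsection{Identity fibers without the Chevalley property}
Let $\epsilon$ be a primitive third root of unity. Let $H$ be the simply connected De Concini--Kac form of $\mathcal U_\epsilon(\mathfrak{sl}_3)$, with generators $E_i$, $F_i$ and $K_\mu$ for $\mu$ in the weight lattice \cite{DP}. Let $C$ be the central Hopf subalgebra generated by the cubes of the $K_\mu$ and of the root vectors. Then $H$ is a domain and $G$ is connected.

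\begin{theorem}
The zero set of the lowest discriminant ideal of $(H,C,\tr_{\mathrm{reg}})$ does not contain the identity of $G$.
\end{theorem}

\begin{proof}
Let $z$ be a character of the weight lattice which is trivial on the root lattice. Let $g_z \in G$ be the point at which $K_\mu^3 = z(\mu)$ and the cubes of the root vectors vanish. The simple modules of $H_{g_z}$ are classified by their highest weights, which are the characters $x$ of the weight lattice with $x^3 = z$.

Write $x(\alpha_1) = \epsilon^a$ and $x(\alpha_2) = \epsilon^b$ with $0 \leq a,b \leq 2$. Each pair $(a,b)$ comes from three characters $x$, and $z(\omega_1) = x(2\alpha_1+\alpha_2) = \epsilon^{2a+b}$. The corresponding simple module has dimension at most $(a+1)(b+1)(a+b+2)/2$, with equality for the Steinberg weight $(2,2)$. This weight occurs for $z = 1$, so $\Sd(1) \geq 3 \cdot 27^2 = 2187$. For $z(\omega_1) = \epsilon^2$ the pairs are $(1,0)$, $(0,2)$ and $(2,1)$, so
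\[
\Sd(g_z) \leq 3(3^2 + 6^2 + 15^2) = 810 .
\]
By \eqref{BY}, the set $\VV_{811}$ is nonempty and does not contain the identity.
\end{proof}

\end{document}
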